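\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bJ}{\mathbf{J}}

\title{\bf Explicit difference operators, indexed by all partitions,
that commute with Ruijsenaars operators of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract:}\quad
To every partition we attach a difference operator, given in closed form as a sum over non-attacking fillings. We prove that it is a polynomial in the elliptic Ruijsenaars operators of type $A$, for all values of the parameters. The one-row partitions give the Noumi--Sano operators, and for generic parameters the whole family is a basis of the algebra of Ruijsenaars operators. We deduce an integrality theorem and a Littlewood--Richardson rule for the elliptic Macdonald polynomials of van Diejen and G\"orbe, and we extend the construction to the deformed Ruijsenaars model.
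\par\medskip
{\em Keywords\/}: Ruijsenaars operators, Noumi--Sano operators, non-attacking fillings
\newline
{\em 2020 Mathematics Subject Classification\/}:\ 81R12; 33D67; 05E05
\end{quote}

\section{Introduction}

The relativistic integrable system of Ruijsenaars \cite{Ru} is governed by $n$ commuting difference operators $D_1,\ldots,D_n$ with elliptic coefficients. Noumi and Sano \cite{NS} found a second explicit family $H_0,H_1,H_2,\ldots$ inside the algebra that these operators generate. In the language of symmetric functions, the two families correspond to the Young diagrams with one column and with one row. In this paper we write down an operator $J_\lambda$ for every Young diagram $\lambda$, and show that it lies in the same algebra. As in \cite{NS}, the elliptic, trigonometric and rational cases are treated together.

\par\medskip
Let $[z]$ be a nonzero entire function such that
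\begin{equation}\label{eq:three}
[z\pm\alpha][\beta\pm\gamma]+[z\pm\beta][\gamma\pm\alpha]+[z\pm\gamma][\alpha\pm\beta]=0,
\end{equation}
where $[\alpha\pm\beta]=[\alpha+\beta][\alpha-\beta]$. Up to a factor $Ce^{cz^2}$, such a function is a Weierstrass function $\sigma(z;\Omega)$ (the elliptic case), or $\sin(\pi z/\omega)$, or $z$. The last two kinds are locally uniform limits of the first. We fix $\delta,\kappa\in\CC$ with $\delta\ne0$, and call them {\em generic} if $[a\delta+b\kappa]\neq0$ for all $(a,b)\in\ZZ^2\setminus\{0\}$. For $k\in\ZZ$ we define $[z]_k$ by $[z]_0=1$ and $[z]_{k+1}=[z]_k[z+k\delta]$.

Let $x=(x_1,\ldots,x_n)$, and let $T^{\mu\delta}$ be the shift $x\mapsto x+\mu\delta$. We write $\epsilon_i$ for the unit vectors, $\epsilon_I=\sum_{i\in I}\epsilon_i$ and $|\mu|=\sum_i\mu_i$. The operators of Ruijsenaars and of Noumi--Sano are
\begin{alignat}{2}
D_r&=\sum_{I\subseteq\{1,\ldots,n\};\,|I|=r}A_I(x)\,T^{\epsilon_I\delta},\quad&
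A_I(x)&=\prod_{i\in I,\,j\notin I}\frac{[x_i-x_j+\kappa]}{[x_i-x_j]},\\
H_l&=\sum_{\mu\in\NN^n;\,|\mu|=l}B_\mu(x)\,T^{\mu\delta},&
B_\mu(x)&=\prod_{i<j}\frac{[x_i-x_j+(\mu_i-\mu_j)\delta]}{[x_i-x_j]}
\prod_{i,j=1}^n\frac{[x_i-x_j+\kappa]_{\mu_i}}{[x_i-x_j+\delta]_{\mu_i}}.
\end{alignat}
The $D_r$ commute \cite{Ru}, and we put $\cR=\CC[D_1,\ldots,D_n]$. The main theorem of \cite{NS} states that $H_l\in\cR$.

\par\medskip
We now define our operators. Let $\lambda$ be a partition, with conjugate $\lambda'$. A box $s=(i,j)$ of $\lambda$ has arm length $a(s)=\lambda_i-j$ and leg length $\ell(s)=\lambda'_j-i$, and we put $s^{\pm}=(i,j\pm1)$. We order the boxes by reading the columns from right to left, each from top to bottom. Thus $(i,j)<(i',j')$ if $j>j'$, or if $j=j'$ and $i<i'$. The set
\begin{equation}
U(s)=\{(i',j+1)\in\lambda\mid i'>i\}\cup\{(i',j)\mid i'<i\}
\end{equation}
consists of boxes preceding $s$, and two boxes $t<s$ {\em attack} each other if $t\in U(s)$. We put
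\begin{equation}
h_s=\begin{cases}a(s)\delta+(\ell(s^+)+1)\kappa&(s^+\in\lambda),\\ \kappa&(s^+\notin\lambda),\end{cases}
\qquad
m_s=\begin{cases}\delta&(j\ge2),\\ (2i-\lambda'_1-1)\kappa-a(s)\delta&(j=1).\end{cases}
\end{equation}

A {\em filling} is a map $\tau:\lambda\to\{1,\ldots,n\}$. It is {\em non-attacking} if attacking boxes have different entries. Its {\em content} is $\mu(\tau)=\sum_s\epsilon_{\tau(s)}$. We think of $\tau$ as a walk in which the box $s$ moves the coordinate $\tau(s)$ by $\delta$. The position reached before this step, and the coordinate about to move, are
\begin{equation}
x^s=x+\delta\sum_{t<s}\epsilon_{\tau(t)},\qquad z_s=x^s_{\tau(s)}.
\end{equation}
For a non-attacking filling $\tau$ and an auxiliary parameter $w\in\CC$ we set
\begin{equation}\label{eq:W}
W_\tau(x)=\prod_{s\in\lambda}\frac{[z_s-w+m_s]}{[z_s-w]}\,
\frac{\prod_{b=1}^n[z_s-x^s_b+\kappa_{s,b}]}{\prod_{b\ne\tau(s)}[z_s-x^s_b]},
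\qquad
\kappa_{s,b}=\begin{cases}0&(b\in\tau(U(s))),\\ h_s&(b=\tau(s^+)),\\ \kappa&(\text{otherwise}),\end{cases}
\end{equation}
and we define
\begin{equation}\label{eq:J}
J_\lambda=\sum_{\tau\ \text{non-attacking}}W_\tau(x)\,T^{\mu(\tau)\delta}.
\end{equation}
Every denominator in \eqref{eq:W} involves $x$, so $J_\lambda$ is defined for all $\delta$ and $\kappa$. It is zero if $\lambda$ has more than $n$ parts. Except in the deformed case discussed below, partitions are therefore assumed to have at most $n$ parts. We write $\le$ for the dominance order and $D^\nu=D_{\nu'_1}D_{\nu'_2}\cdots$.

\begin{theorem}\label{thm:main}
For every partition $\lambda$ and all $\delta,\kappa$, the operator $J_\lambda$ is independent of $w$ and belongs to $\cR$. More precisely, there are entire functions $u_{\lambda\nu}$ of $(\delta,\kappa)\in\CC^2$ such that
\begin{equation}\label{eq:main}
J_\lambda=c_\lambda D^\lambda+\sum_{\nu<\lambda}u_{\lambda\nu}D^\nu,
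\qquad c_\lambda=\prod_{s\in\lambda}[a(s)\delta+(\ell(s)+1)\kappa].
\end{equation}
For one row and for one column,
\begin{equation}\label{eq:rowcol}
J_{(l)}=[\delta][2\delta]\cdots[l\delta]\,H_l,\qquad J_{(1^r)}=[\kappa][2\kappa]\cdots[r\kappa]\,D_r.
\end{equation}
In particular all the $J_\lambda$ commute. They form a basis of $\cR$ if and only if $[a\delta+b\kappa]\ne0$ for all integers $a\ge0$ and $1\le b\le n$.
\end{theorem}

The theorem of Noumi and Sano is the case $\lambda=(l)$, and it is not used in the proof. The first shape outside \eqref{eq:rowcol} gives
\begin{equation}
J_{(2,1)}=[\kappa]^2[\delta+2\kappa]\,D_1D_2-[\delta][\kappa][3\kappa]\,D_3,
\end{equation}
where $D_3=0$ for $n=2$. In that case two fillings have content $(2,1)$. With $v=x_1-x_2$ and $w=0$, their weights add up to
\[
[\kappa]^2\frac{[v+\kappa]}{[v]}\cdot
\frac{[\delta+\kappa][v+\delta+\kappa][x_1-\kappa][x_2+\kappa]
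+[\kappa][v-\kappa][x_1+\delta+\kappa][x_2-\delta-\kappa]}{[v+\delta][x_1][x_2]},
\]
and the last fraction equals $[\delta+2\kappa]$ by \eqref{eq:three}. For a general shape we do not claim that the sums collapse to single products, as they do in \eqref{eq:rowcol}.

\par\medskip
Let us compare this with earlier work. Halln\"as, Langmann, Noumi and Rosengren \cite{HLNR} extended the theorem of \cite{NS} to the deformed model with two kinds of variables. Rains and Rosengren \cite{RR} obtained the $H_l$ as degenerations of a one-parameter commuting family of integral operators. Both extensions concern a single row or column. Operators labelled by arbitrary diagrams were proposed by Bullimore, Fluder, Hollands and Richmond \cite{BFHR} to describe surface defects, and the corresponding polynomials were defined by van Diejen and G\"orbe \cite{DG} through a recurrence. We have not found a closed formula for these operators in the literature.

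The combinatorics in \eqref{eq:J} comes from the trigonometric theory. Non-attacking fillings were used by Knop and Sahi \cite{KS} for Jack polynomials and by Haglund, Haiman and Loehr \cite{HHL} for Macdonald polynomials. The kernel \eqref{eq:R} behind our formula is modelled on the raising operator formula of Blasiak, Haiman, Morse, Pun and Seelinger \cite{BHMPS}. The factors containing $w$ have no counterpart there, and they are what makes an elliptic formula possible.

\par\medskip
To state the relation with \cite{DG}, we put $x(\mu)=\mu\delta-(1,2,\ldots,n)\kappa$ for $\mu\in\ZZ^n$, and
\begin{equation}\label{eq:Gamma}
\Gamma_\mu(x)=\prod_{i<j}\frac{[x_i-x_j+\kappa]_{\mu_i-\mu_j}}{[x_i-x_j]_{\mu_i-\mu_j}},\qquad
\psi_I(x)=\prod_{\substack{i<j\\ i\notin I,\,j\in I}}\frac{[x_i-x_j-\kappa][x_i-x_j+\kappa-\delta]}{[x_i-x_j][x_i-x_j-\delta]}.
\end{equation}
The {\em elliptic Macdonald polynomials} $P_\lambda\in\CC[e_1,\ldots,e_n]$ of \cite{DG} are determined by $P_\emptyset=1$ and the Pieri rule
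\begin{equation}\label{eq:Pieri}
e_rP_\mu=\sum_{I}\psi_I(x(\mu))\,P_{\mu+\epsilon_I},
\end{equation}
where $|I|=r$ and $\mu+\epsilon_I$ is a partition. Their structure constants are defined by $P_\lambda P_\mu=\sum_\nu f^\nu_{\lambda\mu}P_\nu$.

\begin{theorem}\label{thm:LR}
Let $\delta,\kappa$ be generic. Then $J_\lambda=c_\lambda P_\lambda(D_1,\ldots,D_n)$. Moreover, for $w$ in general position,
\begin{equation}\label{eq:LR}
f^\nu_{\lambda\mu}=\frac{1}{c_\lambda\,\Gamma_{\nu-\mu}(x(\mu))}\sum_\tau W_\tau(x(\mu)).
\end{equation}
The sum is over the non-attacking fillings of $\lambda$ of content $\nu-\mu$ such that $\mu+\sum_{t\le s}\epsilon_{\tau(t)}$ is a partition for every $s\in\lambda$.
\end{theorem}

By \eqref{eq:main}, the coefficients of $c_\lambda P_\lambda$ are thus entire in $(\delta,\kappa)$. This is an elliptic analogue of the integrality of Macdonald's integral forms \cite[VI.8]{Ma}.

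\par\medskip
The same formula works for the deformed model. Let $m$ of the indices $b$ be {\em of the first kind}, with $(\delta_b,\kappa_b)=(\delta,\kappa)$. Let the other $r=n-m$ be {\em of the second kind}, with $(\delta_b,\kappa_b)=(-\kappa,-\delta)$. The coordinate $x_b$ now moves by $\delta_b$, and attacking boxes may share an entry of the second kind. In \eqref{eq:W} we take
\begin{equation}\label{eq:kdef}
\kappa_{s,b}=\kappa_b-\kappa\cdot\#\{t\in U(s)\mid\tau(t)=b\}+\begin{cases}h_s-\kappa&(b=\tau(s^+)),\\0&(\text{otherwise}).\end{cases}
\end{equation}
With these changes, \eqref{eq:J} defines an operator $\bJ_\lambda$ for every partition $\lambda$, of any length. For $r=0$ it is $J_\lambda$.

\begin{theorem}\label{thm:def}
For all $\delta,\kappa$, the operators $\bJ_\lambda$ are independent of $w$ and commute with each other. Suppose that $[k\delta][k\kappa]\neq0$ for all $k\ge1$, and let $H^{(l)}_{m,r}$ be the deformed Noumi--Sano operators of \cite{HLNR}. Then $\bJ_{(l)}=[\delta]_l\,H^{(l)}_{m,r}$, and every $\bJ_\lambda$ belongs to the algebra generated by the $H^{(l)}_{m,r}$. For generic parameters the $\bJ_\lambda$ span this algebra.
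\end{theorem}

In Section 2 we prove that $J_\lambda\in\cR$, by means of a criterion in terms of zeros and poles (Lemma \ref{lem:key}). Section 3 completes the proofs of Theorems \ref{thm:main} and \ref{thm:LR}. The deformed operators are treated in Section 4, and Section 5 comments on the trigonometric case.

\section{Membership in the algebra of Ruijsenaars operators}

This section is devoted to the main step in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:member}
There are entire functions $u_{\lambda\nu}$ of $(\delta,\kappa,w)$ such that $J_\lambda=\sum_{|\nu|=|\lambda|}u_{\lambda\nu}D^\nu$.
\end{theorem}

The definitions \eqref{eq:Gamma} give
\begin{equation}\label{eq:cocycle}
\Gamma_{\mu+\nu}(x)=\Gamma_\mu(x)\,\Gamma_\nu(x+\mu\delta),\qquad A_I(x)=\Gamma_{\epsilon_I}(x)\,\psi_I(x).
\end{equation}
Since $\psi_{\{1,\ldots,r\}}=1$, it follows that
\begin{equation}\label{eq:lead}
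D^\nu=\Gamma_\nu(x)\,T^{\nu\delta}+\cdots,
\end{equation}
where the other shifts $T^{\mu\delta}$ have $\mu\ne\nu$ and the decreasing rearrangement of $\mu$ is $\le\nu$. Hence the $D^\nu$ form a basis of $\cR$, for all parameters.

Apart from Step 5 below, we assume in this section that we are in the elliptic case and that $\delta,\kappa$ are generic. Recall that $\prod_k[z+\alpha_k]/[z+\beta_k]$ is elliptic in $z$ when $\sum_k(\alpha_k-\beta_k)=0$. For example, $\psi_I$ is elliptic in each variable.

We call a meromorphic function on $\CC^n$ {\em regular} if it has no pole along any of the hyperplanes $x_i-x_j=p\delta$ ($i\neq j$, $p\in\ZZ$). Regular functions form a ring, which is stable under permutations and under the shifts $T^{\mu\delta}$. Among these hyperplanes, $1/[x_i-x_j]$ has a pole only on $x_i=x_j$, and the pole is simple. Fix $w$ and $N$. We call an operator $L=\sum_{\mu\in\NN^n;\,|\mu|=N}L_\mu(x)T^{\mu\delta}$ with meromorphic coefficients {\em admissible} if it satisfies the following linear conditions.
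\begin{itemize}\itemsep=0pt
\item[(A1)] $L$ is invariant under permutations of the variables.
\item[(A2)] $L_\mu(x)\prod_b[x_b-w]$ has poles only on hyperplanes $x_i-x_j\in\ZZ\delta+\Omega$.
\item[(A3)] $L_\mu/\Gamma_\mu$ is elliptic in each variable.
\item[(A4)] $L_\mu$ vanishes on $x_i-x_j+\kappa+p\delta=0$ for all integers $p$ with $0\le p<\mu_i-\mu_j$.
\item[(A5)] $Lf$ is regular for every symmetric polynomial $f$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:member}]
We first show that $J_\lambda$ is admissible. Condition (A1) is clear. We use the following facts, which are immediate from the definition of $U(s)$.
\begin{itemize}\itemsep=0pt
\item[(U1)] $U(s)$ is an interval that ends just before $s$. If $s^+\in\lambda$, it begins just after $s^+$.
\item[(U2)] Any two boxes of $U(s)\cup\{s\}$ attack each other, and so do any two boxes of $U(s)\cup\{s^+\}$.
\item[(U3)] If $t$ is the successor of $s$, then $U(t)\cup\{t^+\}=U(s)\cup\{s\}$. If $s$ is the last box, then $U(s)\cup\{s\}$ is the first column.
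\end{itemize}
Here $s^+$ and $t^+$ are omitted when they are not in $\lambda$. By (U2), the three cases in \eqref{eq:W} do not overlap.

\smallskip\noindent{\em Step 1: condition} (A2).\ Put $y=x+\mu(\tau)\delta$. The product of $[z_s+\delta-w]/[z_s-w]$ over all $s$ telescopes to $\prod_b[y_b-w]/[x_b-w]$. For $s$ in the first column we have $z_s+\delta=y_{\tau(s)}$. Therefore
\begin{equation}\label{eq:tele}
\prod_{s\in\lambda}\frac{[z_s-w+m_s]}{[z_s-w]}=\prod_{b=1}^n\frac{[y_b+\eta_b-w]}{[x_b-w]},
\end{equation}
where $\eta_b=m_s-\delta$ if $b$ is the entry of a box $s$ in the first column, and $\eta_b=0$ otherwise. This gives (A2).

\smallskip\noindent{\em Step 2: condition} (A3).\ For independent variables $z=(z_s)_{s\in\lambda}$, put
\begin{equation}\label{eq:R}
R_\lambda(z)=\prod_{s\in\lambda}\Bigg(\frac{[z_s-w+m_s]}{[z_s-w]}\,
\frac{[z_s-z_{s^+}-\delta+h_s]}{[z_s-z_{s^+}-\delta+\kappa]}
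\prod_{t\in U(s)}\frac{[z_s-z_t-\delta]}{[z_s-z_t-\delta+\kappa]}\Bigg),
\end{equation}
where the middle factor is omitted if $s^+\notin\lambda$. Put also $E_i(x)=[\kappa]A_{\{i\}}(x)$. We claim that, for an arbitrary filling $\tau$,
\begin{equation}\label{eq:kernel}
R_\lambda(z)\prod_{s\in\lambda}E_{\tau(s)}(x^s)=\begin{cases}W_\tau(x)&(\tau\text{ non-attacking}),\\0&(\text{otherwise}).\end{cases}
\end{equation}
If $\tau(s)\in\tau(U(s))$, let $t$ be the last box of $U(s)$ with this entry. Then $z_s=z_t+\delta$, so $R_\lambda(z)=0$. Now let $\tau$ be non-attacking, let $t\in U(s)\cup\{s^+\}$ and put $b=\tau(t)$. By (U1) and (U2), the entry $b$ does not occur strictly between $t$ and $s$, so $z_t+\delta=x^s_b$. The factor of \eqref{eq:R} attached to $s$ and $t$ therefore replaces $[z_s-x^s_b+\kappa]$ in $E_{\tau(s)}(x^s)$ by $[z_s-x^s_b+\kappa_{s,b}]$. This proves \eqref{eq:kernel}.

Next we check that $R_\lambda$ is elliptic in $z_s$, for $s=(i,j)$. Write each factor containing $z_s$ as $[z_s+\alpha]/[z_s+\beta]$, and add up the differences $\alpha-\beta$. The factors displayed for $s$ in \eqref{eq:R} contribute
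\[
m_s+(h_s-\kappa)-|U(s)|\,\kappa=m_s+a(s)\delta-(i-1)\kappa.
\]
The boxes below $s$ contribute $\ell(s)\kappa$. If $j\ge2$, the boxes of column $j-1$ contribute
\[
(i-1)\kappa-(h_{s^-}-\kappa)=(i-1)\kappa-(a(s)+1)\delta-\ell(s)\kappa.
\]
The total is $m_s-\delta$ for $j\ge2$, and $m_s+a(s)\delta+(\lambda'_1-2i+1)\kappa$ for $j=1$. It vanishes in both cases. By \eqref{eq:cocycle} and \eqref{eq:kernel},
\[
W_\tau(x)/\Gamma_{\mu(\tau)}(x)=[\kappa]^{|\lambda|}R_\lambda(z)\prod_s\psi_{\{\tau(s)\}}(x^s),
\]
which is elliptic in each $x_i$.

\smallskip\noindent{\em Step 3: condition} (A4).\ This follows from a statement about single fillings.
\begin{quote}
$(*)$\ \ Let $p\ge0$. Suppose that in some initial segment of a non-attacking filling $\tau$ the number of entries $i$ exceeds the number of entries $j$ by more than $p$. Then the numerator of $W_\tau$ contains the factor $[x_i-x_j+\kappa+p\delta]$.
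\end{quote}
Let $s$ be the first box at which the excess becomes $p+1$. Then $\tau(s)=i$ and $z_s-x^s_j=x_i-x_j+p\delta$, so we need $\kappa_{s,j}=\kappa$. If this fails, then $j=\tau(t)$ for some $t\in U(s)\cup\{s^+\}$. The boxes strictly between $t$ and $s$ attack both, so they contain neither $i$ nor $j$. The excess was then already $p+1$ just before $t$, contrary to the choice of $s$.

\smallskip\noindent{\em Step 4: condition} (A5).\ Let $f$ be a symmetric polynomial. We define a function $g_\alpha(x)$ for each non-attacking filling $\alpha$ of an initial segment of $\lambda$, by downward induction. If $\alpha$ fills all of $\lambda$, put $g_\alpha(x)=f(x)\prod_b[x_b+\eta_b-w]$. If $\alpha$ fills the boxes before $s$, put $S=\alpha(U(s))$ and
\begin{equation}\label{eq:g}
g_\alpha(x)=\sum_{i\notin S}\frac{\prod_{b\notin S}[x_i-x_b+\kappa_{s,b}]}{\prod_{b\notin S,\,b\ne i}[x_i-x_b]}\;g_{\alpha i}(x+\epsilon_i\delta).
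\end{equation}
Here $\alpha i$ extends $\alpha$ by the entry $i$ in $s$. The numbers $\kappa_{s,b}$ depend on $\alpha$ but not on $i$. By \eqref{eq:tele} we have $J_\lambda f=g_\emptyset/\prod_b[x_b-w]$.

The functions $g_\alpha$ are unchanged when the same permutation is applied to the entries and to the variables. By (U3) and induction, $g_{\alpha i}$ depends on $\alpha i$ only through its entries in $U(s)\cup\{s\}$. Hence, for $i,j\notin S$, exchanging $x_i$ and $x_j$ turns $g_{\alpha i}(x+\epsilon_i\delta)$ into $g_{\alpha j}(x+\epsilon_j\delta)$.

Suppose that all the $g_{\alpha i}$ are regular. Then \eqref{eq:g} can fail to be regular only through simple poles on $x_i=x_j$ with $i,j\notin S$. On that hyperplane the terms $i$ and $j$ have the same numerator and the same last factor, so their residues cancel. By induction $g_\emptyset$ is regular, and (A5) follows.

Thus $J_\lambda$ is admissible. By Lemma \ref{lem:key} below, it is a linear combination of the $D^\nu$.

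\smallskip\noindent{\em Step 5: arbitrary parameters.}\ In $J_\lambda=\sum_\nu u_{\lambda\nu}D^\nu$, compare the coefficients of $T^{\nu\delta}$ for all partitions $\nu$ of $|\lambda|$. By \eqref{eq:lead}, this gives a triangular linear system for the $u_{\lambda\nu}$, with diagonal entries $\Gamma_\nu(x)$. Given any point $(\delta,\kappa,w)\in\CC^3$, choose $x$ so that none of the finitely many denominators involved, and no $\Gamma_\nu(x)$, vanishes there. The solution of the system is then holomorphic near that point. Generic parameters are dense, so the $u_{\lambda\nu}$ extend to entire functions and the identity holds everywhere.

Finally, a trigonometric or rational $[z]$ is a locally uniform limit of elliptic ones. If $x$ is chosen as above for the limit function, the solutions of the linear system converge uniformly near the given point. So the assertion passes to the limit.
\end{proof}

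\begin{lemma}\label{lem:key}
Every admissible operator is a linear combination of the $D^\nu$ with $|\nu|=N$.
\end{lemma}

\begin{proof}
We first note that $D^\nu$ is admissible. Conditions (A1) and (A2) are clear, and (A3) follows from \eqref{eq:cocycle}. The coefficient of $T^{\mu\delta}$ is a sum of products $A_{I_1}(x)A_{I_2}(x+\epsilon_{I_1}\delta)\cdots$. If $0\le p<\mu_i-\mu_j$, then at some step the excess of $i$ over $j$ passes from $p$ to $p+1$. That step supplies the factor $[x_i-x_j+\kappa+p\delta]$, which gives (A4). If $f$ is symmetric and regular, then $D_rf$ is symmetric and can fail to be regular only through simple poles on $x_i=x_j$. A symmetric function has no such pole, so (A5) holds.

Let $L\ne0$ be admissible, and let $\mu$ be lexicographically largest with $L_\mu\ne0$. By (A1), $\mu$ is a partition. It is enough to prove that $L_\mu=c\,\Gamma_\mu$ for a constant $c$, since we may then replace $L$ by $L-cD^\mu$ and use induction.

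Fix $i<j$ and $p\in\ZZ$. We claim that $L_\mu$ has at most a simple pole on the hyperplane $x_i-x_j+p\delta=0$, and no pole unless $0\le p<\mu_i-\mu_j$. Take a point $x^0$ in general position on this hyperplane, and restrict all functions to the line $x=x^0+\varepsilon\epsilon_i$. By (A2) and (A5), $Lf$ is holomorphic at $\varepsilon=0$ for every symmetric polynomial $f$.

The point $x^0+\nu\delta$ is a permutation of $x^0+\mu\delta$ only for $\nu=\mu$ and $\nu=\mu^*$, where
\[
\mu^*_i=\mu_j+p,\qquad \mu^*_j=\mu_i-p,\qquad \mu^*_b=\mu_b\quad(b\ne i,j).
\]
Choose a symmetric polynomial $g$ with $g(x^0+\mu\delta)\neq0$ that vanishes at $x^0+\nu\delta$ for all $\nu\ne\mu,\mu^*$ with $L_\nu\neq0$. After replacing $g$ by a high power, these $\nu$ contribute only holomorphic terms to $Lf$ whenever $f$ is a multiple of $g$. There are now two cases.
\begin{itemize}
\item Suppose that $p<0$ or $p\ge\mu_i-\mu_j$. Then either $\mu^*=\mu$, or a permutation of $\mu^*$ is lexicographically larger than $\mu$, so that $L_{\mu^*}=0$. Taking $f=g$, we see that $L_\mu$ has no pole.
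\item Suppose that $0\le p<\mu_i-\mu_j$. Take $f=g\prod_b(x_b-x^0_j-\mu^*_j\delta)$. On our line $f(x+\mu^*\delta)$ vanishes identically, while $f(x+\mu\delta)$ has a simple zero at $\varepsilon=0$. So $\varepsilon L_\mu$ is holomorphic.
\end{itemize}
This proves the claim.

Now consider the quotient of $L_\mu$ by
\[
\Gamma_\mu(x)=\prod_{i<j}\ \prod_{p=0}^{\mu_i-\mu_j-1}\frac{[x_i-x_j+\kappa+p\delta]}{[x_i-x_j+p\delta]}.
\]
By the claim and (A4), it has no pole on $x_i-x_j\in\ZZ\delta$ or on $x_i-x_j+\kappa\in\ZZ\delta$. By (A3), the same holds for the translates of these hyperplanes by $\Omega$. By (A2), its only possible poles are then simple poles on $x_b\in w+\Omega$. An elliptic function with at most one simple pole modulo $\Omega$ is constant. Hence $L_\mu/\Gamma_\mu$ is independent of each $x_b$.
\end{proof}

\begin{remark}
Conditions such as (A4) and (A5) are familiar from the residue construction of Hecke algebras \cite{GKV} and from the elliptic double affine Hecke algebras of Rains \cite{Ra}. The induction on leading terms is an operator version of the Gordon filtration of \cite{FHHSY}. The additional observation in Lemma \ref{lem:key} is that one simple pole in each variable does no harm. This leaves room for the factors \eqref{eq:tele}, without which (A3) would fail.
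\end{remark}

\section{Explicit relations with the known families}

In this section $[z]$ is arbitrary and $\delta,\kappa$ are generic. We take $w$ with $[a\delta+b\kappa-w]\ne0$ for all $a,b\in\ZZ$. We identify $J_\lambda$ by evaluating its coefficients at the single point $x(0)=(-\kappa,-2\kappa,\ldots,-n\kappa)$.

\begin{proposition}\label{prop:vac}
Let $\tau_0$ be the filling $\tau_0(i,j)=i$. Then $W_\tau(x(0))=0$ for $\tau\ne\tau_0$, and
$W_{\tau_0}(x(0))=c_\lambda\Gamma_\lambda(x(0))$.
\end{proposition}

\begin{proof}
No denominator of \eqref{eq:W} vanishes at $x=x(0)$. Suppose that $\tau$ agrees with $\tau_0$ before the box $s=(i,j)$, and put $r=\max(i,\lambda'_{j+1})$. Then $\tau(U(s))=\{1,\ldots,r\}\setminus\{i\}$, so $\tau(s)=i$ or $\tau(s)>r$. Furthermore,
\[
x^s_i=a(s)\delta-i\kappa,\quad \kappa_{s,i}=a(s)\delta+(r-i+1)\kappa,\qquad
x^s_b=-b\kappa,\quad\kappa_{s,b}=\kappa\quad(b>r).
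\]
If $\tau(s)=r+1$, the factor $[z_s-x^s_i+\kappa_{s,i}]$ vanishes. If $\tau(s)=b>r+1$, the factor $[z_s-x^s_{b-1}+\kappa]$ vanishes. Thus only $\tau_0$ survives.

For $\tau_0$, the second fraction in \eqref{eq:W} equals
\[
[a(s)\delta+(r-i+1)\kappa]\prod_{b=r+1}^n\frac{[a(s)\delta+(b-i+1)\kappa]}{[a(s)\delta+(b-i)\kappa]}=[a(s)\delta+(n-i+1)\kappa].
\]
In \eqref{eq:tele} we have $y_i+\eta_i=-(\lambda'_1+1-i)\kappa$ for $i\le\lambda'_1$, so that product equals $1$. Hence $W_{\tau_0}(x(0))=\prod_i[(n-i+1)\kappa]_{\lambda_i}$. On the other hand, with $\lambda_{n+1}=0$,
\[
c_\lambda=\prod_{1\le i\le j\le n}\frac{[(j-i+1)\kappa]_{\lambda_i-\lambda_{j+1}}}{[(j-i+1)\kappa]_{\lambda_i-\lambda_j}},\qquad
\Gamma_\lambda(x(0))=\prod_{1\le i<j\le n}\frac{[(j-i+1)\kappa]_{\lambda_i-\lambda_j}}{[(j-i)\kappa]_{\lambda_i-\lambda_j}}.
\]
The product of these two expressions telescopes to the same value.
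\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
Following \cite{DG}, we restrict operators to the points $x(\mu)$. Let $v_\mu$ ($\mu\in\ZZ^n$) be a basis of a vector space. For $L=\sum_\nu L_\nu T^{\nu\delta}\in\cR$, put
\[
v_\mu L=\sum_\nu\frac{L_\nu(x(\mu))}{\Gamma_\nu(x(\mu))}\,v_{\mu+\nu}.
\]
This is well defined for generic parameters, and it is a right action by \eqref{eq:cocycle}. We have $v_\mu D_r=\sum_{|I|=r}\psi_I(x(\mu))v_{\mu+\epsilon_I}$. If $\mu$ is a partition and $\mu+\epsilon_I$ is not, then $\psi_I(x(\mu))$ contains a vanishing factor $[x_i-x_{i+1}-\kappa]$. Together with \eqref{eq:lead}, this shows that $v_0D^\nu$ is $v_\nu$ plus a combination of the $v_\eta$ for partitions $\eta<\nu$.

So $L\mapsto v_0L$ is a bijection from $\cR$ onto the span of the $v_\lambda$ with $\lambda$ a partition. The preimages of the $v_\lambda$ satisfy \eqref{eq:Pieri} with $e_r=D_r$. They are therefore the operators $P_\lambda(D)=P_\lambda(D_1,\ldots,D_n)$, and $P_\lambda(D)$ is $D^\lambda$ plus a combination of the $D^\nu$ with $\nu<\lambda$. Now $J_\lambda\in\cR$ by Theorem \ref{thm:member}, and $v_0J_\lambda=c_\lambda v_\lambda$ by Proposition \ref{prop:vac}. Hence
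\begin{equation}\label{eq:JP}
J_\lambda=c_\lambda P_\lambda(D).
\end{equation}

It follows that $v_\mu J_\lambda=c_\lambda\,v_0P_\mu(D)P_\lambda(D)=c_\lambda\sum_\nu f^\nu_{\lambda\mu}v_\nu$. This is \eqref{eq:LR} with the sum over all non-attacking fillings of content $\nu-\mu$. Suppose that some $\mu+\sum_{t\le s}\epsilon_{\tau(t)}$ is not a partition. Then, for some $i$, an initial segment has an excess of entries $i+1$ over entries $i$ greater than $p=\mu_i-\mu_{i+1}$. By $(*)$, the weight $W_\tau$ contains the factor $[x_{i+1}-x_i+\kappa+p\delta]$, which vanishes at $x(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:JP}, the entire functions $u_{\lambda\nu}$ of Theorem \ref{thm:member} are independent of $w$, vanish unless $\nu\le\lambda$, and satisfy $u_{\lambda\lambda}=c_\lambda$. This holds on a dense set of parameters, and hence everywhere. We obtain \eqref{eq:main}, and the formula for $J_{(1^r)}$ is a special case. The criterion for a basis follows from triangularity, since $[a\delta+b\kappa]$ is a factor of $c_\lambda$ for $\lambda=(a+1,1^{b-1})$.

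It remains to carry out the sum for $\lambda=(l)$. For $\mu\in\NN^n$ with $|\mu|=r\ge1$, put $y=x+\mu\delta$ and
\[
\rho_i(\mu)=\frac{\prod_b[y_i-x_b]}{\prod_{b\ne i}[y_i-y_b]}.
\]
This vanishes if $\mu_i=0$. We use the classical partial fraction expansion
\begin{equation}\label{eq:pf}
\sum_{i=1}^n\rho_i(\mu)\frac{[u-y_i+r\delta]}{[u-y_i]}=[r\delta]\prod_{b=1}^n\frac{[u-x_b]}{[u-y_b]}.
\end{equation}
In the elliptic case its two sides have the same residues and the same nontrivial quasi-periodicity in $u$, and the other cases are limits. The definition of $B_\mu$ also gives, for all $\mu\in\NN^n$,
\begin{equation}\label{eq:Bstep}
B_{\mu+\epsilon_j}(x)\,\rho_j(\mu+\epsilon_j)=B_\mu(x)\,\frac{\prod_b[y_j-x_b+\kappa]}{\prod_{b\ne j}[y_j-y_b]}.
\end{equation}

No two boxes of $(l)$ attack each other, and the $(r+1)$-st box has $h_s=r\delta+\kappa$. Omit the factors containing $w$ from \eqref{eq:W}. Let $S(\mu,i)$ be the total weight of the fillings of the first $r$ boxes that have content $\mu$ and last entry $i$. We claim that
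\[
S(\mu,i)=[\delta]_{r-1}B_\mu(x)\rho_i(\mu).
\]
For $r=1$ this is \eqref{eq:Bstep} with $\mu=0$. For the inductive step, we apply \eqref{eq:pf} with $u=y_j+\kappa$, and then \eqref{eq:Bstep}:
\[
S(\mu+\epsilon_j,j)=E_j(y)\sum_iS(\mu,i)\frac{[y_j-y_i+\kappa+r\delta]}{[y_j-y_i+\kappa]}
=[\delta]_r\,B_{\mu+\epsilon_j}(x)\,\rho_j(\mu+\epsilon_j).
\]
Finally, for a complete filling with last entry $i$, the product \eqref{eq:tele} equals
\[
\frac{[w-y_i+l\delta]}{[w-y_i]}\prod_b\frac{[w-y_b]}{[w-x_b]}.
\]
By \eqref{eq:pf} with $u=w$, the coefficient of $T^{\mu\delta}$ in $J_{(l)}$ is $[\delta]_lB_\mu(x)$. By continuity this holds for all parameters.
\end{proof}

\section{Deformed operators}

We prove Theorem \ref{thm:def} by showing that relations among our operators do not depend on the kinds of the variables. This is the mechanism of the shuffle algebra in \cite{FHHSY}, but we give a direct argument. By continuity, we may assume that $\delta,\kappa$ are generic. Put
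\[
E_i(x)=\frac{\prod_b[x_i-x_b+\kappa_b]}{\prod_{b\ne i}[x_i-x_b]},\qquad
\zeta(u)=\frac{[u][u+\kappa-\delta]}{[u-\delta][u+\kappa]},\qquad
\chi(u)=[u][u+\kappa-\delta][u+\delta][u-\kappa].
\]
For indices $i\neq j$ of either kind we have
\begin{equation}\label{eq:exch}
E_j(x+\delta_i\epsilon_i)=E_j(x)\,\zeta(x_j-x_i).
\end{equation}
Moreover, the function $\chi(u)/\zeta(u)=[u\pm\delta][u\pm\kappa]$ is even.

Given a word $b_1\cdots b_N$ in the letters $1,\ldots,n$, put $x^k=x+\sum_{j<k}\delta_{b_j}\epsilon_{b_j}$ and $z_k=x^k_{b_k}$. For a function $R$ of $N$ variables, define
\[
\cO[R]=\sum_{b_1,\ldots,b_N}R(z_1,\ldots,z_N)\prod_{k=1}^NE_{b_k}(x^k)\prod_{k=1}^NT_{x_{b_k}}^{\delta_{b_k}}.
\]
We use this only for linear combinations of products of kernels $R_\lambda$ in disjoint sets of variables. These are holomorphic at all permutations of the points that occur, for $x$ in general position. Clearly $\cO[R]\,\cO[R']=\cO[R\otimes R']$.

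We have $\bJ_\lambda=\cO[R_\lambda]$. For entries of the first kind this was checked in \eqref{eq:kernel}. Suppose that an entry $b$ of the second kind occurs $p$ times in $U(s)$. By (U1), the corresponding $z_t$ are $x^s_b+\kappa,\ldots,x^s_b+p\kappa$. If $b=\tau(s^+)$, then also $z_{s^+}=x^s_b+(p+1)\kappa$. The factors of \eqref{eq:R} attached to these boxes telescope, and they replace $[z_s-x^s_b-\delta]$ by $[z_s-x^s_b+\kappa_{s,b}]$ with $\kappa_{s,b}$ as in \eqref{eq:kdef}.

\begin{lemma}\label{lem:sym}
Put $F_R(z)=\sum_{\pi\in\mathfrak{S}_N}R(z_{\pi(1)},\ldots,z_{\pi(N)})\prod_{j<k}\chi(z_{\pi(k)}-z_{\pi(j)})$. For any word $b_1\cdots b_N$, the coefficient of $\prod_kT_{x_{b_k}}^{\delta_{b_k}}$ in $\cO[R]$ is
\begin{equation}\label{eq:coef}
F_R(z_1,\ldots,z_N)\,\frac{\prod_kE_{b_k}(x^k)}{\prod_{j<k}\chi(z_k-z_j)}.
\end{equation}
\end{lemma}

\begin{proof}
The denominator in \eqref{eq:coef} is nonzero. By \eqref{eq:exch} and the evenness of $\chi/\zeta$, the fraction is unchanged when two adjacent distinct letters are exchanged. It is therefore the same for all rearrangements of the word.

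The points $z_k$ form strings $x_b,\ x_b+\delta_b,\ x_b+2\delta_b,\ldots$. Since $\chi(-\delta_b)=0$, a term of $F_R(z)$ vanishes unless it lists each string in this order. The remaining terms correspond exactly to the rearrangements of the word, so \eqref{eq:coef} is the sum of their contributions to $\cO[R]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Suppose that $\cO[R]=0$ for $N$ variables of the first kind. Applying \eqref{eq:coef} to the word $12\cdots N$ gives $F_R=0$. Hence $\cO[R]=0$ for all $m$ and $r$. So every homogeneous relation of degree $N$ among products of the $J_\lambda$ that holds for $n=N$ also holds for the $\bJ_\lambda$. Different factors may carry different values of $w$. By Theorem \ref{thm:main}, the $\bJ_\lambda$ are independent of $w$ and commute, and every product of them is a linear combination of them.

By \cite[Proposition 1.3]{NS}, each $D_k$ is a homogeneous polynomial in $H_1,\ldots,H_k$, with $\deg H_l=l$, whose coefficients have only $[\kappa],\ldots,[k\kappa]$ as denominators. By \eqref{eq:main} and \eqref{eq:rowcol}, $\bJ_\lambda$ is then a polynomial in the operators $\bJ_{(l)}/[\delta]_l$. Its coefficients are holomorphic in $(\delta,\kappa)$ as long as $[k\kappa]\ne0$ for $1\le k\le|\lambda|$.

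It remains to identify these operators. Write $x_1,\ldots,x_m$ for the variables of the first kind and $y_1,\ldots,y_r$ for those of the second. The definition in \cite{HLNR} is $H^{(l)}_{m,r}=\sum_{|\mu|+|I|=l}C_{\mu,I}\,T_x^{\mu\delta}T_y^{-\epsilon_I\kappa}$, where
\[
C_{\mu,I}=(-1)^{|I|}B_\mu(x)\prod_{j\in I,\,k\notin I}\frac{[y_j-y_k-\delta]}{[y_j-y_k]}
\prod_{i=1}^m\Bigg(\prod_{j\in I}\frac{[x_i-y_j-\kappa]}{[x_i-y_j+\mu_i\delta]}
\prod_{j\notin I}\frac{[x_i-y_j-\delta]}{[x_i-y_j+(\mu_i-1)\delta]}\Bigg).
\]
Compare the coefficients of $T^{(1,\ldots,1)\delta}$ in $J_{(l)}=[\delta]_lH_l$ for $n=l$. This gives
\[
F_{R_{(l)}}(z)=\frac{[\delta]_l}{[\delta]^l}\prod_{j<k}[z_k-z_j]^2[z_k-z_j\pm\kappa].
\]
By \eqref{eq:coef}, the coefficient of $\bJ_{(l)}/[\delta]_l$ attached to a word is therefore
\begin{equation}\label{eq:word}
\prod_{k=1}^l\Bigg(\frac{E_{b_k}(x^k)}{[\delta]}\prod_{j<k}\frac{[z_k-z_j][z_k-z_j+\kappa]}{[z_k-z_j+\delta][z_k-z_j+\kappa-\delta]}\Bigg).
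\end{equation}
It vanishes if a letter of the second kind is repeated. For a word with letters of the first kind only, it is the undeformed coefficient $B_\mu(x)$ times $\prod_{k,j}[z_k-y_j-\delta]/[z_k-y_j]$, which telescopes to $C_{\mu,\emptyset}$. By \eqref{eq:exch}, appending the letter of $y_j$, $j\notin I$, to a word of content $(\mu,I)$ multiplies \eqref{eq:word} by
\[
-\prod_{i=1}^m\frac{[x_i-y_j-\kappa][x_i-y_j+(\mu_i-1)\delta]}{[x_i-y_j-\delta][x_i-y_j+\mu_i\delta]}
\prod_{k\notin I\cup\{j\}}\frac{[y_j-y_k-\delta]}{[y_j-y_k]}\prod_{k\in I}\frac{[y_k-y_j]}{[y_k-y_j-\delta]}.
\]
This is $C_{\mu,I\cup\{j\}}/C_{\mu,I}$. Hence $\bJ_{(l)}=[\delta]_lH^{(l)}_{m,r}$.
\end{proof}

\section{The trigonometric case}

We return to the undeformed operators, with generic parameters. Take $[z]=e(z/2)-e(-z/2)$, where $e(z)=\exp(2\pi\sqrt{-1}z)$, and put $q=e(\delta)$, $t=e(\kappa)$ and $X_i=e(x_i)$. As $e(w)\to0$, the factor $[z_s-w+m_s]/[z_s-w]$ tends to $e(m_s/2)$. Since $\sum_sm_s=0$, the factors containing $w$ can simply be deleted from \eqref{eq:W}.

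The operator $D_r$ is now $t^{-r(n-1)/2}$ times Macdonald's operator of order $r$. It acts on the Macdonald polynomial $\mathsf{P}_\mu(X)=\mathsf{P}_\mu(X;q,t)$ with eigenvalue $e_r(\xi)$, where $e_r$ is the elementary symmetric polynomial and $\xi_i=q^{\mu_i}t^{(n+1)/2-i}$ \cite[VI.3--4]{Ma}. Moreover, \eqref{eq:Pieri} is Macdonald's Pieri rule \cite[VI.6]{Ma}. Theorem \ref{thm:LR} thus gives
\begin{equation}
J_\lambda\,\mathsf{P}_\mu(X)=c_\lambda\,\mathsf{P}_\lambda(\xi)\,\mathsf{P}_\mu(X).
\end{equation}
Up to a sign and a monomial in $q^{1/2}$ and $t^{1/2}$, the eigenvalue is the integral form of $\mathsf{P}_\lambda$ evaluated at $\xi$. Formula \eqref{eq:LR} becomes a rule for the $(q,t)$-Littlewood--Richardson coefficients. A rule for these coefficients in terms of alcove walks was given by Yip \cite{Yi}.

Finally, let $|X_1|\gg\cdots\gg|X_n|$. In this limit $D_r$ tends to $e_r(Y)$, where $Y_i=t^{(n+1)/2-i}T^{\epsilon_i\delta}$, and \eqref{eq:J} tends to
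\begin{equation}
c_\lambda\mathsf{P}_\lambda(Y)=\sum_{\tau\ \text{non-attacking}}\ \prod_{s\in\lambda}\Bigg([\kappa_{s,\tau(s)}]\;
e\Big(\frac12\sum_{b>\tau(s)}\kappa_{s,b}-\frac12\sum_{b<\tau(s)}\kappa_{s,b}\Big)\Bigg)\,T^{\mu(\tau)\delta}.
\end{equation}
Up to a sign and a monomial, $[\kappa_{s,\tau(s)}]$ is $1-q^{a(s^+)+1}t^{\ell(s^+)+1}$ if $\tau(s)=\tau(s^+)$, and $1-t$ otherwise. These are the fillings and the factors in the formula of Haglund, Haiman and Loehr for the integral forms \cite{HHL}. In this sense \eqref{eq:J} lifts their formula from symmetric polynomials to elliptic difference operators.

\begin{thebibliography}{99}
\bibitem{BHMPS} J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun and G.\,H.~Seelinger, A raising operator formula for Macdonald polynomials, arXiv:2307.06517.
\bibitem{BFHR} M.~Bullimore, M.~Fluder, L.~Hollands and P.~Richmond, The superconformal index and an elliptic algebra of surface defects, arXiv:1401.3379.
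\bibitem{DG} J.\,F.~van Diejen and T.~G\"orbe, Elliptic Ruijsenaars difference operators, symmetric polynomials, and Wess--Zumino--Witten fusion rings, arXiv:2106.14919.
\bibitem{FHHSY} B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials, J. Math. Phys. {\bf 50} (2009), 095215.
\bibitem{GKV} V.~Ginzburg, M.~Kapranov and E.~Vasserot, Residue construction of Hecke algebras, Adv. Math. {\bf 128} (1997), 1--19.
\bibitem{HHL} J.~Haglund, M.~Haiman and N.~Loehr, A combinatorial formula for Macdonald polynomials, J. Amer. Math. Soc. {\bf 18} (2005), 735--761.
\bibitem{HLNR} M.~Halln\"as, E.~Langmann, M.~Noumi and H.~Rosengren, Higher order deformed elliptic Ruijsenaars operators, Comm. Math. Phys. {\bf 392} (2022), 659--689; arXiv:2105.02536.
\bibitem{KS} F.~Knop and S.~Sahi, A recursion and a combinatorial formula for Jack polynomials, Invent. Math. {\bf 128} (1997), 9--22.
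\bibitem{Ma} I.\,G.~Macdonald, {\em Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.
\bibitem{NS} M.~Noumi and A.~Sano, An infinite family of higher-order difference operators that commute with Ruijsenaars operators of type $A$, Lett. Math. Phys. {\bf 111} (2021), 91; arXiv:2012.03135.
\bibitem{Ra} E.\,M.~Rains, Elliptic double affine Hecke algebras, SIGMA {\bf 16} (2020), 111.
\bibitem{RR} E.~Rains and H.~Rosengren, $Q$-operators for the Ruijsenaars model, arXiv:2503.18057.
\bibitem{Ru} S.\,N.\,M.~Ruijsenaars, Complete integrability of relativistic Calogero--Moser systems and elliptic function identities, Comm. Math. Phys. {\bf 110} (1987), 191--213.
\bibitem{Yi} M.~Yip, A Littlewood--Richardson rule for Macdonald polynomials, Math. Z. {\bf 272} (2012), 1259--1290.
\end{thebibliography}

\end{document}
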